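\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

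\title[Addition formulae of finite length]{Addition formulae of finite length and Riemann's theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The functional equation
$f(x+y)g(x-y)=\sum_{j=1}^N\alpha_j(x)\beta_j(y)$, studied by Rochberg--Rubel,
Bonk and Bykovskii, has the shape of the addition formula for theta functions.
We solve it for continuous functions, with any number of variables and of terms.
Up to a common Gaussian factor, $f$ and $g$ are combinations, with
quasi-polynomial coefficients, of translates and derivatives of one Riemann theta
function. Its genus is at most $\log_2N$, and equality characterizes the theta
function itself. If $g(x-y)$ is replaced by $g(x-\mu y)$, nonelementary entire
solutions exist exactly when $\mu$ is a totally positive algebraic number.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Levi-Civita \cite{LC} describes the functions for which
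$f(x+y)$ is a finite sum of products $\alpha(x)\beta(y)$. They are the
\emph{quasi-polynomials}, that is, the finite sums of terms $p\,e^{\ell}$, with
$p$ a polynomial and $\ell$ a linear form.

Riemann's theta function of genus $a$,
\[
\theta(z,\tau)=\sum_{m\in\ZZ^a}\exp\bigl(\pi i\,m^t\tau m+2\pi i\,m^tz\bigr),
\]
has the analogous property that $\theta(x+y,\tau)\theta(x-y,\tau)$ is a sum of
$2^a$ such products. This leads to the problem, considered by Rochberg--Rubel
\cite{RR}, Bonk \cite{Bonk1,Bonk2,Bonk3} and Bykovskii \cite{Byk}, of finding all
solutions of
\begin{equation}\label{eq:main}
f(x+y)\,g(x-y)=\sum_{j=1}^N\alpha_j(x)\,\beta_j(y).
\end{equation}
For $\tau$ in the Siegel upper half space of genus $a\ge0$ and a linear map
$\iota\colon\CC^n\to\CC^a$, let $\cS(\tau,\iota)$ be the linear span of the
functions
\[
z\mapsto q(z)\,(\partial^\kappa\theta)(\iota z+c,\tau),
\]
where $q$ is a quasi-polynomial, $\partial^\kappa$ is a partial derivative of any
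order, and $c\in\CC^a$. For $a=0$ this is the space of quasi-polynomials. We show
that these spaces account for all solutions:

\begin{thm}\label{thm}
Let $f,g\colon\RR^n\to\CC$ be continuous functions, neither of them identically
zero, which satisfy \eqref{eq:main}. Then:
\begin{enumerate}
\item \textbf{Classification:} There are a period matrix $\tau$ of some genus
$a$, a linear map $\iota\colon\CC^n\to\CC^a$ and a complex quadratic form $Q$ such
that $f$ and $g$ both extend to functions in $e^Q\cS(\tau,\iota)$.
\item \textbf{Genus bound:} The least possible genus satisfies $2^a\le N$. If
$2^a=N$, then $\tau$, $\iota$ and $Q$ can be chosen so that
\[
f(z)=e^{Q(z)+\ell(z)}\theta(\iota z+c,\tau),\qquad
g(z)=e^{Q(z)+\ell'(z)}\theta(\iota z+c',\tau)
\]
with $c,c'\in\CC^a$ and affine linear functions $\ell,\ell'$.
\end{enumerate}
\end{thm}

Conversely, any two functions in $e^Q\cS(\tau,\iota)$ satisfy \eqref{eq:main} for
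some $N$ (Theorem \ref{thm:mu}), and the pairs in part (2) do so with $N=2^a$.

The solutions with $N\le2$ were found by Rochberg--Rubel \cite{RR} in one variable
and by Bonk in several variables (see \cite{Bonk3}). Bykovskii \cite{Byk}, who
calls the entire solutions \emph{hyperquasipolynomials}, and Illarionov
\cite{Ill1,Ill2} treated further cases with few terms in one variable.

The closest general result that we know of concerns $f=g$. Barsotti
\cite{Bar1,Bar2} identified the power series solutions in this case with his
holomorphic theta types, which correspond to effective divisors on commutative
algebraic groups. Thus, for $f=g$, part (1) is an explicit form of his theorem.
The idea of constructing an algebraic group from a field of functions with an
addition law, used in Section \ref{sec:key}, is also his, and has its origin in
work of Weierstrass and Painlev\'e. To our knowledge, the classification of pairs
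$f\ne g$ is new, and part (2) is new even for $f=g$.

The argument does not rely on the symmetry between $x+y$ and $x-y$. Without that
symmetry, an arithmetic condition appears. Call a function \emph{elementary} if it
is a quasi-polynomial times the exponential of a quadratic form.

\begin{thm}\label{thm:rm}
Let $\mu\in\CC\setminus\{0,-1\}$ and $n\ge1$. The following are equivalent:
\begin{enumerate}
\item There are nonzero entire functions $f,g$ on $\CC^n$, not both elementary,
such that $f(x+y)g(x-\mu y)$ is a finite sum of products $\alpha(x)\beta(y)$.
\item The number $\mu$ is algebraic, and all its conjugates are real and positive.
\end{enumerate}
\end{thm}

The nonelementary solutions come from abelian varieties with real multiplication
by $\QQ(\mu)$. Theorem \ref{thm:mu} describes all of them.

Section \ref{sec:prelim} gives an intrinsic description of the spaces
$\cS(\tau,\iota)$. In Section \ref{sec:key} we turn the product $f(x+y)g(x-\mu y)$
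into a rational function on an algebraic group, and split its divisor into a part
belonging to $f$ and a part belonging to $g$. The classification follows in
Section \ref{sec:class}, along with that for the multilinear equations of
Buchstaber--Leikin \cite{BLe} and Bykovskii. The genus bound is proved in Section
\ref{sec:genus}, by a sumset estimate for the frequencies occurring in $f$ and
$g$. Theorem \ref{thm:rm} is proved in Section \ref{sec:rm}. Outside the extremal
case $N=2^a$, we do not determine the least $N$ belonging to a given pair.

\section{Preliminaries}\label{sec:prelim}

We fix $V=\CC^n$ and a complex number $\mu\ne0,-1$. The translate of a function
$h$ by $t$ is $h_t(z)=h(z+t)$. Hermitian forms are linear in the first variable.
We use Levi-Civita's theorem in the following form: an entire function is a
quasi-polynomial if and only if its translates span a finite dimensional space.

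\subsection{Functions of finite rank}

\begin{deff}
The \emph{rank} of a function $F(x,y)$ is the least number of terms in an
expression $F=\sum_j\alpha_j(x)\beta_j(y)$. Equivalently, it is the dimension of
the span of the functions $F(\cdot,y)$.
\end{deff}

\begin{rem}\label{rem:minimal}
In a shortest expression, the $\beta_j$ are linearly independent, so there are
points $y_k$ for which the matrix $(\beta_j(y_k))$ is invertible. Hence the
$\alpha_j$ are linear combinations of the functions $F(\cdot,y_k)$. Likewise the
$\beta_j$ are linear combinations of functions $F(x_k,\cdot)$.
\end{rem}

\begin{lem}\label{lem:rankone}
Let $u,w,A,B$ be nonzero meromorphic functions on $V$ with
$u(x+y)w(x-\mu y)=A(x)B(y)$. Then $u=e^{\mu Q+\ell}$ and $w=e^{Q+\ell'}$, where $Q$
is a quadratic form and $\ell,\ell'$ are affine linear.
\end{lem}

\begin{proof}
The mixed second derivatives of the logarithm of the right hand side vanish. So
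the Hessian of $\log u$ at $x+y$ is $\mu$ times the Hessian of $\log w$ at
$x-\mu y$. These two arguments are independent, hence both Hessians are constant.
\end{proof}

The following regularity statement is in essence due to Rochberg--Rubel \cite{RR}
and Bonk \cite{Bonk1,Bonk2}. We include a proof.

\begin{prop}\label{prop:regular}
Functions $f,g$ as in Theorem \ref{thm} extend to entire functions on $V$, which
satisfy \eqref{eq:main} with the same number of terms.
\end{prop}

\begin{proof}
Take $N$ minimal. Translating $f$ and $g$ separately preserves the form of the
equation, so we may assume $f(0)g(0)\ne0$. Let $\varphi=\max(|f|,|g|)$. Setting
$y=\pm x$ and using Remark \ref{rem:minimal}, we find constants $C,c>0$ with
\begin{equation}\label{eq:double}
\varphi(2x)\le C^3\sup\bigl\{\varphi(w)^4:\ |x|-c\le|w|\le|x|+c\bigr\}.
\end{equation}
The function $M(t)=C\sup_{|x|\le t+2c}\varphi(x)$ then satisfies
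$M(2t)\le M(t)^4$. It follows that $\varphi(x)\le e^{C'(1+|x|^2)}$ for some $C'$.

Multiplying both $f$ and $g$ by $e^{-r|x|^2}$ also preserves the form of the
equation. So we may assume that $f$ and $g$, and hence the $\alpha_j$ and
$\beta_j$, are bounded and integrable. The Fourier transform of $f(x+y)g(x-y)$ is
a constant multiple of
$\hat f\bigl(\frac{\xi+\eta}2\bigr)\hat g\bigl(\frac{\xi-\eta}2\bigr)$. Thus
$\hat f,\hat g$ is again a pair of nonzero continuous solutions, and both tend to
zero at infinity.

Translate $\hat f,\hat g$ as before, and let $\varphi$, $C$, $c$ now refer to this
pair. By \eqref{eq:double}, the function $m(t)=C\sup_{|x|\ge t-2c}\varphi(x)$
satisfies $m(2t)\le m(t)^4$. As $m(t)<1$ for large $t$, the functions $\hat f$ and
$\hat g$ are $O(e^{-\delta|\xi|^2})$ for some $\delta>0$. By Fourier inversion, $f$
and $g$ extend to entire functions. So do the $\alpha_j$ and $\beta_j$, and
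\eqref{eq:main} persists by analytic continuation.
\end{proof}

\subsection{Theta quasi-polynomials}

Let $X=U/\Lambda$ be an abelian variety. A Hermitian form $H$ on $U$ is
\emph{rational} if $\im H$ takes rational values on $\Lambda$. For $u\in U$, define
an operator on entire functions by
\[
(T_us)(z)=\exp\bigl(-\pi H(z,u)-\tfrac\pi2H(u,u)\bigr)\,s(z+u).
\]
Then $T_uT_v=e^{-\pi i\im H(u,v)}T_{u+v}$. By the Appell--Humbert theorem
\cite[Chapter 2]{BL}, every line bundle on $X$ has the form $\cL(H,\chi)$, with
$\im H$ integral on $\Lambda$ and $\chi$ a semicharacter. Its pullback to $U$ is
canonically trivial, and its sections are the entire functions with
$T_\lambda s=\chi(\lambda)s$ for all $\lambda\in\Lambda$.

\begin{deff}
For a rational form $H$, let $\cT(H)$ be the space of entire functions $s$ on $U$
such that the $T_\lambda s$, $\lambda\in\Lambda$, span a finite dimensional space.
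For a linear map $\iota\colon W\to U$, let $\cT(H,\iota)$ be the span of the
functions $q\cdot(s\circ\iota)$, where $s\in\cT(H)$ and $q$ is a quasi-polynomial
on $W$.
\end{deff}

\begin{rem}\label{rem:functorial}
The space $\cT(H)$ is unchanged if $\Lambda$ is replaced by a commensurable
lattice. We have $\cT(H)\cdot\cT(H')\subseteq\cT(H+H')$. If $M\colon U'\to U$
represents an element of $\Hom(X',X)\otimes\QQ$, then composition with $M$ maps
$\cT(H)$ into $\cT(M^*H)$.
\end{rem}

\begin{ex}\label{ex:principal}
Let $H$ be positive definite. After choosing a symplectic basis of
$\Lambda\otimes\QQ$ and passing to the lattice it spans, we may assume
\[
U=\CC^a,\qquad\Lambda=\ZZ^a+\tau\ZZ^a,\qquad H(z,w)=z^t(\im\tau)^{-1}\bar w.
\]
Put $Q_\tau(z)=\frac\pi2z^t(\im\tau)^{-1}z$ and
$\vartheta=e^{Q_\tau}\theta(\cdot,\tau)$. Then
$T_\lambda\vartheta=\chi_0(\lambda)\vartheta$ for a semicharacter $\chi_0$ with
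values $\pm1$.
\end{ex}

\begin{prop}\label{prop:explicit}
In the situation of Example \ref{ex:principal}, the space $\cT(H)$ is spanned by
the functions $q(z)(\partial^\kappa\vartheta)(z+c)$, with $q$ a quasi-polynomial
and $c\in U$. Consequently $\cT(H,\iota)=e^{Q_\tau\circ\iota}\cS(\tau,\iota)$.
\end{prop}

This is an analytic counterpart of Mukai's correspondence between homogeneous
bundles and sheaves of finite length \cite{Muk}. Before giving the proof, we note
a consequence.

\begin{cor}\label{cor:split}
Let $H_1,H_2$ be positive definite rational forms for two abelian varieties. Every
function $F(x,y)$ in $\cT(H_1\oplus H_2)$ has finite rank.
\end{cor}

\begin{proof}
Choose $\tau$ block diagonal. Then $\vartheta(x,y)=\vartheta_1(x)\vartheta_2(y)$,
so each spanning function in the proposition has finite rank.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:explicit}]
The operators $\chi_0(\lambda)T_\lambda$ form a representation of $\Lambda$, and
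$\cT(H)$ is the sum of its generalized eigenspaces. Each eigenspace is the space
of sections of a line bundle defining the principal polarization, so it has
dimension one.

Every $\xi\in\Hom(\Lambda,\CC)$ is uniquely of the form
$\xi(\lambda)=\ell(\lambda)+\pi H(c,\lambda)$, with $\ell\in U^*$ and $c\in U$
depending linearly on $\xi$. The function
\[
\vartheta^\xi(z)=e^{\ell(z)}\vartheta(z+c)
\]
is an eigenvector for the character $e^\xi$. Thus an element $r\in\CC[\Lambda]$
acts on it by a scalar $r(\xi)$.

Fix $\xi_0$, let $\fm\subset\CC[\Lambda]$ be the corresponding maximal ideal, and
let $E_k$ be the space of entire functions killed by $\fm^{k+1}$. Then
$E_k/E_{k-1}$ embeds in $\Hom(\fm^k/\fm^{k+1},E_0)$, so
\[
\dim E_k\le\dim\CC[\Lambda]/\fm^{k+1}=\binom{2a+k}{k}.
\]
Let $P\ne0$ be a constant coefficient differential operator in $\xi$, of order
$j\le k$, and put $s_P=(P\vartheta^\xi)|_{\xi_0}$. Then
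$r\cdot s_P=P\bigl(r(\xi)\vartheta^\xi\bigr)|_{\xi_0}$. This vanishes for
$r\in\fm^{j+1}$. For $r\in\fm^j$ it equals $(Pr)(\xi_0)\vartheta^{\xi_0}$, which is
nonzero for suitable $r$. Hence $P\mapsto s_P$ is an injective map into $E_k$. By
the dimension bound it is surjective.

So $\cT(H)$ is spanned by the derivatives of $e^{\ell(z)}\vartheta(z+c)$ with
respect to $\ell$ and $c$, as claimed. The last assertion follows because
translates and derivatives of $e^{Q_\tau}$ are quasi-polynomial multiples of
$e^{Q_\tau}$.
\end{proof}

\begin{lem}\label{lem:degenerate}
Suppose $\cT(H)\ne0$. Then $H$ is positive semidefinite. If $U_0$ is its kernel,
$\bar H$ the induced form on $U/U_0$ and $\mathrm{pr}\colon U\to U/U_0$ the
projection, then $\cT(H)\subseteq\cT(\bar H,\mathrm{pr})$.
\end{lem}

\begin{proof}
Shrink $\Lambda$ so that $\im H$ is even on it. The $T_\lambda$ then form a
representation, which has an eigenvector in $\cT(H)$. This is a nonzero section of
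a line bundle with Hermitian form $H$, so $H\ge0$ \cite[Chapter 3]{BL}.

By Poincar\'e reducibility we may assume $U=U_0\oplus U_1$ and
$\Lambda=\Lambda_0\oplus\Lambda_1$. Given $s\in\cT(H)$, let $S(w,z)$ be a column
vector whose entries are a basis for the span of the $T_\lambda s$. Then
$S(w+\lambda,z)=\rho(\lambda)S(w,z)$ for a matrix representation $\rho$ of
$\Lambda_0$. The entire solutions on $U_0$ of this system form a translation
invariant space. It is finite dimensional, being the space of sections of a vector
bundle on $U_0/\Lambda_0$. Hence
\[
s(w,z)=\sum_jq_j(w)s_j(z),
\]
with finitely many linearly independent quasi-polynomials $q_j$. The $s_j$ are
linear combinations of functions $s(w_k,\cdot)$, so they lie in $\cT(H|_{U_1})$.
\end{proof}

\subsection{Divisors on commutative algebraic groups}

Let $G$ be a connected commutative algebraic group over $\CC$, with exponential
map $\exp\colon\fg\to G$. By Chevalley's theorem there is an exact sequence
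\[
0\to L\to G\xrightarrow{\ \pi\ }X\to0,
\]
where $X=U/\Lambda$ is an abelian variety and $L$ is a product of copies of
$\mathbb G_m$ and $\mathbb G_a$. We write $\fl$ for the Lie algebra of $L$, and
denote a homomorphism and its differential by the same letter.

\begin{deff}
Let $D$ be a divisor on $G$. An isomorphism $\cO_G(D)\cong\pi^*\cL(H,\chi)$ turns
the canonical rational section of $\cO_G(D)$ into a meromorphic function $s$ on
$\fg$, with divisor $\exp^*D$. We call any such pair $(H,s)$ a \emph{theta datum}
for $D$.
\end{deff}

Theta data can be multiplied, inverted, and pulled back along surjective
homomorphisms.

\begin{prop}\label{prop:data}
Every divisor $D$ on $G$ has a theta datum $(H,s)$. For any such datum:
\begin{enumerate}
\item If $D$ is effective, then $H\ge0$ and $s\in\cT(H,\pi)$.
\item If $D=\dv R$, then $H=0$ and $s=e^\ell\cdot(R\circ\exp)$, with $\ell$ affine
linear.
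\end{enumerate}
\end{prop}

\begin{proof}
The $L$-torsor $\pi$ is Zariski locally trivial, and its generic fibre has trivial
Picard group. So every line bundle on $G$ comes from $X$, and theta data exist.
Choose a linear splitting $\fg=\fl\oplus U$. As $L$ is connected, each
$\lambda\in\Lambda$ lifts to an element $(l_\lambda,\lambda)$ of the kernel of
$\exp$. A regular section of $\pi^*\cL(H,\chi)$, viewed as a function $m(l,z)$ on
$\fg$, therefore satisfies
\begin{equation}\label{eq:period}
T_\lambda\bigl(m(0,\cdot)\bigr)=\chi(\lambda)\,m(-l_\lambda,\cdot).
\end{equation}

(1) The group $L$ acts algebraically on $\pi^*\cL(H,\chi)$. Hence the
$\fl$-translates of $s$ span a finite dimensional space $E$ of sections. By
\eqref{eq:period}, the functions $m(0,\cdot)$ with $m\in E$ lie in $\cT(H)$. Write
$s(l,z)=\sum_j q_j(l)s_j(z)$ with linearly independent quasi-polynomials $q_j$.
The $s_j$ are linear combinations of functions $s(l_k,\cdot)$, so they lie in
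$\cT(H)$. Lemma \ref{lem:degenerate} gives $H\ge0$.

(2) Dividing by $R$, we may assume that $s$ comes from a nowhere vanishing section
$\sigma$. The function $\sigma(x+l)/\sigma(x)$ is a unit on $G\times L$, so it is
the product of a unit on $G$ and a character of $L$. Setting $l=0$ shows that the
first factor is $1$. Hence $s(l,z)=e^{\ell(l)+h(z)}$, with $\ell$ linear and $h$
entire. By \eqref{eq:period}, the function $h(z+\lambda)-h(z)-\pi H(z,\lambda)$ is
constant in $z$. So the Hessian of $h$ is periodic, hence a constant bilinear form
$b$, and $b(z,\lambda)=\pi H(z,\lambda)$ on $U\times\Lambda$. One side is complex
linear in $\lambda$ and the other is antilinear, so both vanish.
\end{proof}

\section{Addition laws and algebraic groups}\label{sec:key}

\subsection{Rational addition laws}

Let $\cM$ be the field of meromorphic functions on $V$. For subfields
$K,K'\subseteq\cM$ containing $\CC$, we view $\Frac(K\otimes K')$ as a field of
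meromorphic functions of $(x,y)\in V\times V$.

\begin{deff}
Let $\cA$ be the set of $h\in\cM$ such that $h(x+y)\in\Frac(\cM\otimes\cM)$.
\end{deff}

Clearly $\cA$ is a field, stable under translations and under the substitutions
$z\mapsto cz$ with $c\in\CC^*$.

\begin{lem}\label{lem:field}
Let $h\in\cA$, and let $K$ be the field generated over $\CC$ by all translates of
$h$. Then $K$ is finitely generated, and $h(x+y)\in\Frac(K\otimes K)$.
\end{lem}

\begin{proof}
There is a relation
\begin{equation}\label{eq:relation}
h(x+y)\sum_ia_i'(x)b_i(y)=\sum_ia_i(x)b_i(y),
\end{equation}
with the $b_i$ linearly independent over $\CC$ and the $a_i'$ not all zero. For
$y$ in a dense open set $V^\circ$, it shows that $h_y\in\CC(a_i,a_i')$. A subfield
of a finitely generated field is finitely generated. So the field $K^\circ$
generated by the $h_y$ with $y\in V^\circ$ is generated by finitely many of them.
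Since $V^\circ$ is open, $K^\circ$ is stable under small translations, and hence
under all translations. Thus $K^\circ=K$.

Next, regard \eqref{eq:relation}, for all $y\in V^\circ$, as a system of linear
equations over $K$ in the unknowns $a_i,a_i'$. It has a solution in $\cM$ with the
$a_i'$ not all zero, so it has such a solution in $K$. Therefore
$h(x+y)\in\Frac(K\otimes\cM)$. Now expand the $a_i,a_i'$ in a $\CC$-basis of their
span, and repeat the argument with $x$ and $y$ interchanged.
\end{proof}

\begin{prop}[compare \cite{Bar1}]\label{prop:group}
Given finitely many elements of $\cA$, there are a connected commutative algebraic
group $G$ and a holomorphic homomorphism $\gamma\colon V\to G$ with Zariski dense
image, such that the given elements lie in $\gamma^*\CC(G)$.
\end{prop}

\begin{proof}
Let $K$ be generated by the translates of $h(z)$ and $h(-z)$, for the given
elements $h$. By Lemma \ref{lem:field}, it is the function field of a variety $Y$,
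and $h\mapsto h(x+y)$ defines a rational map $m\colon Y\times Y\dashrightarrow Y$.
This law is commutative and associative. The field $K$ is stable under
$z\mapsto-z$, and $y=-x+(x+y)$, so $(\mathrm{pr}_1,m)$ is birational. By Weil's
theorem on birational group laws \cite{Weil}, we may take $Y$ to be a connected
commutative algebraic group $G$, with group law $m$.

The inclusion $\CC(G)\subseteq\cM$ defines a holomorphic map $\gamma$ to $G$,
outside a proper analytic subset of $V$. Its image is Zariski dense, and
$\gamma(x+y)=\gamma(x)+\gamma(y)$ wherever the three terms are defined. The formula
$\gamma(x)=\gamma(x+y)-\gamma(y)$ extends it to a holomorphic homomorphism on $V$.
\end{proof}

\subsection{The key lemma}\label{sec:keylemma}

Let $f,g$ be nonzero entire functions on $V$ such that
\[
F(x,y)=f(x+y)\,g(x-\mu y)
\]
has finite rank $N$. For $v\in V$, let $\partial_v'$ and $\partial_v''$ be the
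derivatives on $V\times V$ in the directions $(\mu v,v)$ and $(v,-v)$,
respectively. These directions span $V\times V$, and
\begin{equation}\label{eq:logder}
\frac{\partial_v'F}{F}=(1+\mu)\frac{\partial_vf}{f}(x+y),\qquad
\frac{\partial_v''F}{F}=(1+\mu)\frac{\partial_vg}{g}(x-\mu y).
\end{equation}
Hence $\partial_vf/f$ and $\partial_vg/g$ belong to $\cA$. Using translations in
these directions in place of derivatives, we see that $f_t/f$ and $g_t/g$ belong
to $\cA$ for every $t\in V$. It follows that $F(\cdot,t)/F(\cdot,0)$ and
$F(t,\cdot)/F(0,\cdot)$ belong to $\cA$. So, by Remark \ref{rem:minimal},
\begin{equation}\label{eq:R}
R(x,y):=\frac{F(x,y)}{F(x,0)\,F(0,y)}=\sum_{j=1}^Na_j(x)\,b_j(y),
\qquad a_j,b_j\in\cA.
\end{equation}

Apply Proposition \ref{prop:group} to the $a_j$, the $b_j$ and the logarithmic
partial derivatives of $f$ and $g$. This gives $\gamma\colon V\to G$. Let
$G'\subseteq G\times G$ be the Zariski closure of the image of
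$\gamma'(y)=(\gamma(y),\gamma(\mu y))$, and let $\phi,\psi\colon G'\to G$ be the
two projections. The group $G'$ is connected, and $\phi$ and $\psi$ are
surjective. (If $\mu=1$, then $G'=G$ and $\phi=\psi=\mathrm{id}$.) Define
\[
p,q\colon G\times G'\to G,\qquad p(x,y)=x+\phi(y),\quad q(x,y)=x-\psi(y).
\]
These homomorphisms are surjective with connected kernels, so they pull back prime
divisors to prime divisors.

We identify rational functions on $G\times G'$ with their pullbacks under
$\gamma\times\gamma'$. Then $R$ is a rational function, and
$\partial_v',\partial_v''$ are invariant vector fields on $G\times G'$.

\begin{lem}\label{lem:key}
There are effective divisors $D_f,D_g$ on $G$, and divisors $D$ on $G$ and $D'$ on
$G'$, such that
\[
\dv R=p^*D_f+q^*D_g+D\times G'+G\times D'.
\]
\end{lem}

\begin{proof}
Let $P$ be a prime component of $\dv R$ which dominates both $G$ and $G'$. The
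$a_j$ and $b_j$ are regular at the generic point of $P$, so $P$ has positive
coefficient by \eqref{eq:R}. It remains to show that $P$ is the inverse image of a
prime divisor under $p$ or $q$.

If all the fields $\partial_v'$ and $\partial_v''$ were tangent to $P$, then $P$
would be stable under translation by the image of $\gamma\times\gamma'$. This is
impossible, since that image is Zariski dense.

Suppose that $\partial_v'$ is not tangent to $P$. Then $\partial_v'R/R$ has a pole
along $P$. By \eqref{eq:logder},
\[
\frac{\partial_v'R}{R}=(1+\mu)\,p^*\Bigl(\frac{\partial_vf}{f}\Bigr)+A(x)+B(y),
\]
where $A\in\CC(G)$ and $B\in\CC(G')$ come from the logarithmic derivatives of
$F(x,0)$ and $F(0,y)$. The last two terms are regular at the generic point of $P$.
Hence $P$ is the inverse image under $p$ of a polar component of $\partial_vf/f$.
If instead some $\partial_v''$ is not tangent to $P$, the same argument applies
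with $q$ and $g$.
\end{proof}

\section{Classification}\label{sec:class}

\begin{thm}\label{thm:mu}
Let $f,g$ be nonzero entire functions on $V$. Then $f(x+y)g(x-\mu y)$ has finite
rank if and only if
\begin{equation}\label{eq:form}
f\in e^{\mu Q}\,\cT(H_f,\iota),\qquad g\in e^{Q}\,\cT(H_g,\iota)
\end{equation}
for some quadratic form $Q$, abelian variety $X=U/\Lambda$, linear map
$\iota\colon V\to U$ and positive definite rational forms $H_f,H_g$ satisfying
\begin{equation}\label{eq:compat}
H_f(u,\iota v)=H_g(u,\mu\,\iota v)\qquad\text{for all $u\in U$, $v\in V$.}
\end{equation}
Moreover, the image of $V$ may be assumed to be Zariski dense in $X$.
\end{thm}

\begin{proof}
Assume \eqref{eq:form} and \eqref{eq:compat}. Define $M\in\End(X)\otimes\QQ$ by
\begin{equation}\label{eq:M}
H_f(u,u')=H_g(u,Mu').
\end{equation}
Then \eqref{eq:compat} says that $M\iota=\mu\iota$. Let $s\in\cT(H_f)$ and
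$t\in\cT(H_g)$. By Remark \ref{rem:functorial}, the function $s(x+y)\,t(x-My)$ on
$U\times U$ belongs to $\cT(H)$, where $H$ is the sum of the pullbacks of $H_f$ and
$H_g$. The mixed terms of $H$ cancel by \eqref{eq:M}, so
\[
H=(H_f+H_g)\oplus(H_f+M^*H_g).
\]
By Corollary \ref{cor:split}, this function has finite rank, and so does its
pullback to $V\times V$. Quasi-polynomial factors preserve finiteness of the rank,
and $\mu Q(x+y)+Q(x-\mu y)$ has no mixed terms. This proves sufficiency.

Conversely, assume that the rank is finite, and use the notation of Section
\ref{sec:keylemma}. Let $U/\Lambda$ and $U'/\Lambda'$ be the abelian quotients of
$G$ and $G'$. Choose theta data $(H_f,s_f)$, $(H_g,s_g)$, $(H,s)$ and $(H',s')$ for
the four divisors in Lemma \ref{lem:key}. The product of their pullbacks is a
theta datum for $\dv R$. Proposition \ref{prop:data}(2) gives
\begin{gather}
p^*H_f+q^*H_g+(H\oplus H')=0,\label{eq:forms}\\
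s_f(x+\phi y)\,s_g(x-\psi y)\,s(x)\,s'(y)=e^{\ell(x,y)}R(\exp x,\exp y),
\label{eq:functions}
\end{gather}
where the second identity holds on the Lie algebra of $G\times G'$, and $\ell$ is
affine linear.

Let $\tilde\gamma\colon V\to\fg$ be the differential of $\gamma$. By Zariski
density, each factor in \eqref{eq:functions} pulls back to a nonzero meromorphic
function on $V\times V$. Comparison with \eqref{eq:R} shows that Lemma
\ref{lem:rankone} applies to $f/(s_f\circ\tilde\gamma)$ and
$g/(s_g\circ\tilde\gamma)$. Thus
\begin{equation}\label{eq:lift}
f=e^{\mu Q+\ell_1}\,s_f\circ\tilde\gamma,\qquad
g=e^{Q+\ell_2}\,s_g\circ\tilde\gamma,
\end{equation}
with $Q$ quadratic and $\ell_1,\ell_2$ affine linear.

Since $D_f$ and $D_g$ are effective, Proposition \ref{prop:data}(1) shows that
$H_f$ and $H_g$ are positive semidefinite, with $s_f\in\cT(H_f,\pi)$ and
$s_g\in\cT(H_g,\pi)$. The mixed part of \eqref{eq:forms} reads
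\begin{equation}\label{eq:mixed}
H_f(u,\phi u')=H_g(u,\psi u')\qquad\text{for all $u\in U$, $u'\in U'$.}
\end{equation}
The induced maps $\phi,\psi\colon U'\to U$ are surjective, so $H_f$ and $H_g$ have
the same kernel $U_0$. Replace $U$ by $U/U_0$, and let $\rho\colon\fg\to U$ be the
resulting surjection. Now both forms are positive definite, and Lemma
\ref{lem:degenerate} gives $s_f\in\cT(H_f,\rho)$ and $s_g\in\cT(H_g,\rho)$.

Put $\iota=\rho\circ\tilde\gamma$. Then \eqref{eq:form} follows from
\eqref{eq:lift}, and \eqref{eq:compat} is \eqref{eq:mixed} for $u'$ the image of
$v$. The density assertion follows from that for $\gamma$.
\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{thm}]
By Proposition \ref{prop:regular}, we may assume that $f$ and $g$ are entire. In
the proof above with $\mu=1$, both $\phi$ and $\psi$ are the identity, so
\eqref{eq:mixed} says that $H_f=H_g$. Now apply Example \ref{ex:principal} and
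Proposition \ref{prop:explicit}.
\end{proof}

\begin{rem}\label{rem:lift}
For $\mu=1$, identities \eqref{eq:R} and \eqref{eq:functions} show that
$s_f(x+y)s_g(x-y)$ has rank at most $N$ on all of $\fg\times\fg$. Remove the
factor $e^{Q_\tau\circ\rho}$ from $s_f$ and $s_g$; this does not change the rank.
We obtain nonzero functions $\tilde f,\tilde g\in\cS(\tau,\rho)$, with $\rho$
\emph{surjective}, which satisfy \eqref{eq:main} with $N$ terms. Up to a common
factor $e^Q$ and exponentials of affine linear functions, $f$ and $g$ are their
pullbacks under $\tilde\gamma$.
\end{rem}

The multilinear equations of \cite{BLe,Byk} ask, after a change of sign in the
argument of one of the functions, when the span in the following corollary is
finite dimensional.

\begin{cor}
Let $f_1,\dots,f_r$ be nonzero entire functions on $V$, with $r\ge2$. The products
\[
f_1(z+t_1)\cdots f_r(z+t_r),\qquad t_1+\dots+t_r=0,
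\]
span a finite dimensional space of functions of $z$ if and only if all the $f_i$
belong to one space $e^Q\cS(\tau,\iota)$.
\end{cor}

\begin{proof}
For any quadratic or Hermitian form, the sum of its pullbacks under the maps
$(z,t)\mapsto z+t_i$ has no mixed terms on the subspace $\sum t_i=0$. So
sufficiency follows from Corollary \ref{cor:split}, as in Theorem \ref{thm:mu}.

Conversely, let $i\ge2$. Taking $t_j=0$ for $j\ne1,i$ shows that
$f_1(x+y)f_i(x-y)$ has finite rank. So Theorem \ref{thm}(1) applies to the
functions $f(z,w)=f_1(z)$ and $g(z,w)=\sum_{i\ge2}w_if_i(z)$ on
$V\times\CC^{r-1}$. Now let $w$ run through the standard basis vectors. This
affects only the quasi-polynomial factors and the translations $c$.
\end{proof}

\section{Genus bound}\label{sec:genus}

A \emph{quasi-polynomial on $\ZZ^a$} is the restriction of one on $\CC^a$.
Densities of subsets of a lattice are taken with respect to large balls.

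\begin{lem}\label{lem:density}
Let $q$ be a quasi-polynomial on $\ZZ^a$. There is a subgroup of finite index such
that, on each of its cosets, $q$ vanishes either identically or on a set of
density zero.
\end{lem}

This weak form of the Skolem--Mahler--Lech theorem is well known.

\begin{proof}
The function $q$ is the pullback of a regular function under a homomorphism
$j\colon\ZZ^a\to T$, where $T$ is a linear algebraic group and $j$ has Zariski
dense image. We use the subgroup $j^{-1}(T^\circ)$, where $T^\circ$ is the
identity component. It suffices to show that $j^{-1}(Y)$ has density zero for
every irreducible closed $Y\subset T$ with $\dim Y<\dim T$.

Use induction on $\dim Y$. As $Y$ is not stable under $T^\circ$, it has infinitely
many distinct translates by elements of $j(\ZZ^a)$. Any two of these meet in a set
of smaller dimension. So $j^{-1}(Y)$ has infinitely many translates whose pairwise
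intersections have density zero, and its own density must be zero.
\end{proof}

\begin{prop}\label{prop:bound}
Let $\rho\colon W\to\CC^a$ be a surjective linear map, and let
$f,g\in\cS(\tau,\rho)$ be nonzero. Then $F(x,y)=f(x+y)g(x-y)$ has rank at least
$2^a$. If the rank equals $2^a$, then
\[
f(z)=e^{\ell(z)}\theta(\rho'z+c,\tau'),\qquad
g(z)=e^{\ell'(z)}\theta(\rho'z+c',\tau')
\]
for some period matrix $\tau'$ of genus $a$, linear map $\rho'\colon W\to\CC^a$,
points $c,c'$ and affine linear functions $\ell,\ell'$.
\end{prop}

\begin{proof}
The forms $z\mapsto2\pi i\,m^t\rho z$, with $m\in\ZZ^a$, make up a subgroup
$\Gamma\subset W^*$ isomorphic to $\ZZ^a$. Expanding the theta series gives
\[
f=\sum_\nu p_\nu\,e^{\nu},\qquad g=\sum_\nu q_\nu\,e^{\nu}.
\]
Here $\nu$ runs through finitely many cosets of $\Gamma$, and $p_\nu,q_\nu$ are
polynomials of bounded degree. On each coset, parametrized by $m\in\ZZ^a$, their
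coefficients are quasi-polynomials in $m$ multiplied by $e^{\pi i\,m^t\tau m}$.

Expansions of this shape, with rapidly decreasing coefficients, are unique.
Indeed, forms $\nu$ in different cosets of $\Gamma$ give different characters
$e^\nu$ of the group $\rho^{-1}(\ZZ^a)$. So the products of monomials with these
exponentials are linearly independent over the functions invariant under that
group, and we are reduced to the uniqueness of Fourier series. The same holds on
$W\times W$.

Let $A=\{\nu:p_\nu\ne0\}$ and $B=\{\nu:q_\nu\ne0\}$. By Lemma \ref{lem:density},
there are a subgroup $\Gamma_0\subseteq\Gamma$ of finite index and finite unions
$\bar A\supseteq A$ and $\bar B\supseteq B$ of cosets of $\Gamma_0$, such that
$\bar A\setminus A$ and $\bar B\setminus B$ have density zero in each coset. In
particular
\begin{equation}\label{eq:sumset}
A+B=\bar A+\bar B,\qquad A-B=\bar A-\bar B.
\end{equation}
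Write $|S|$ for the number of cosets of $\Gamma_0$ in such a union $S$.

We have
\[
F(x,y)=\sum_{\nu,\nu'}p_\nu(x+y)\,q_{\nu'}(x-y)\,e^{(\nu+\nu')(x)}e^{(\nu-\nu')(y)}.
\]
Arrange the coefficients in a matrix. A row is indexed by a frequency $\alpha$ and
a monomial in $x$, and a column by a frequency $\beta$ and a monomial in $y$. By
Remark \ref{rem:minimal} and uniqueness of expansions, the rank of this matrix is
at most the rank $N$ of $F$. The pair $(\alpha,\beta)=(\nu+\nu',\nu-\nu')$
determines $(\nu,\nu')$. So the block at $(\alpha,\beta)$ is the coefficient matrix
of the single polynomial $p_\nu(x+y)q_{\nu'}(x-y)$, and it is nonzero exactly when
$\nu\in A$ and $\nu'\in B$.

Choose $N$ columns which span the column space, and let $\beta_1,\dots,\beta_N$ be
their frequencies. Every $\alpha\in A+B$ is the frequency of a nonzero row, and
that row has a nonzero entry in one of the chosen columns. Hence
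\[
\bar A+\bar B\subseteq\bigcup_{k=1}^N\{2\nu-\beta_k:\nu\in\bar A\}.
\]
The left hand side consists of $2^a|\bar A+\bar B|$ cosets of $2\Gamma_0$, and each
set on the right consists of $|\bar A|$ such cosets. The same argument applies to
$B$, with $\alpha=2\nu'+\beta_k$. Therefore
\begin{equation}\label{eq:count}
2^a\,|\bar A+\bar B|\le N\min\bigl(|\bar A|,|\bar B|\bigr).
\end{equation}
As $|\bar A+\bar B|\ge\max(|\bar A|,|\bar B|)$, we conclude that $N\ge2^a$.

Now suppose $N=2^a$. Then \eqref{eq:count} gives
$|\bar A+\bar B|=|\bar A|=|\bar B|$. So the images of $\bar A$ and $\bar B$ in
$W^*/\Gamma_0$ are cosets of one finite subgroup. After multiplying $f$ and $g$ by
exponentials of linear forms, we may assume $\bar A=\bar B=\Gamma_1$, a subgroup of
$W^*$ isomorphic to $\ZZ^a$.

The frequencies $\alpha=\nu+\nu'$ and $\beta=\nu-\nu'$ are congruent modulo
$2\Gamma_1$. Thus the matrix is a direct sum of $2^a$ matrices, indexed by
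$\Gamma_1/2\Gamma_1$. By \eqref{eq:sumset}, every element of $\Gamma_1$ is the
frequency of a nonzero row and of a nonzero column. So all $2^a$ summands are
nonzero, and each has rank one. It follows that
\begin{equation}\label{eq:blocks}
p_\nu(x+y)\,q_{\nu'}(x-y)=a_{\nu+\nu'}(x)\,b_{\nu-\nu'}(y)
\qquad\text{for all $\nu,\nu'\in\Gamma_1$,}
\end{equation}
with nonzero polynomials $a_\alpha$ and $b_\beta$. By Lemma \ref{lem:rankone}, the
polynomials $p_\nu$ and $q_{\nu'}$ have no zeros, so they are nonzero constants.

For a nowhere vanishing function $p$ on $\Gamma_1$, put
$(\Delta_kp)_\nu=p_{\nu+k}/p_\nu$. Take such quotients of \eqref{eq:blocks}, first
in the direction $(k,k)$ and then in the direction $(l,-l)$. This gives
\[
(\Delta_k\Delta_lp)_\nu\,(\Delta_k\Delta_{-l}q)_{\nu'}=1.
\]
Hence $\Delta_k\Delta_lp$ and $\Delta_k\Delta_lq$ are constant and equal, and their
common value is symmetric and bimultiplicative in $(k,l)$. Identify $\Gamma_1$ with
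$\ZZ^a$, and write this value as $\exp(2\pi i\,k^t\tau'l)$ with a complex symmetric
matrix $\tau'$. Then
\[
p_m=p_0\,e^{\pi i\,m^t\tau'm+2\pi i\,m^tc},\qquad
q_m=q_0\,e^{\pi i\,m^t\tau'm+2\pi i\,m^tc'}
\]
for some $c,c'\in\CC^a$. The coefficients are $O(e^{-\delta|m|^2})$ for some
$\delta>0$, so $\im\tau'$ is positive definite. This is the required form.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{thm}]
Apply Proposition \ref{prop:bound} to the functions $\tilde f,\tilde g$ of Remark
\ref{rem:lift}. The genus $a'$ occurring there satisfies $2^{a'}\le N$, and the
least possible genus $a$ is at most $a'$. If $2^a=N$, then $a'=a$ and
$\tilde f(x+y)\tilde g(x-y)$ has rank $2^a$. So $\tilde f$ and $\tilde g$ have the
form stated in the proposition, and we pull back along $\tilde\gamma$.
\end{proof}

\begin{ex}
For $N\le3$, in any number of variables, only elliptic theta functions are needed.
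For $N=4$, the only further solutions are the pairs in Theorem \ref{thm}(2) with
$\tau$ of genus two.
\end{ex}

\section{Real multiplication}\label{sec:rm}

\begin{proof}[Proof of Theorem \ref{thm:rm}]
Assume (1), and apply Theorem \ref{thm:mu} with the image of $V$ Zariski dense in
$X$. Then $X\ne0$, since otherwise $f$ and $g$ would be elementary. In particular
$\iota\ne0$. The element $M\in\End(X)\otimes\QQ$ defined by \eqref{eq:M} satisfies
$M\iota=\mu\iota$, so $\mu$ is an eigenvalue of $M$. Moreover $M$ is self-adjoint
and positive with respect to $H_g$. Hence its characteristic polynomial on
$\Lambda\otimes\QQ$ has rational coefficients and only positive real roots, one of
which is $\mu$. This proves (2).

Assume (2). Let $k=\QQ(\mu)$, of degree $a$, and use its real embeddings to
identify $U=k\otimes_\QQ\CC$ with $\CC^a$. Put $\Lambda=\cO_k\otimes\ZZ[i]$, let
$H_g$ be the standard Hermitian form, and let $M$ be multiplication by $\mu\in k$.
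Define $H_f$ by \eqref{eq:M}. Both forms are rational, and both are positive
definite because $\mu$ is totally positive. Let $\iota$ be a nonzero linear map
from $V$ to the $\mu$-eigenspace of $M$. Choose $s\in\cT(H_f)$ and $t\in\cT(H_g)$
which are sections of line bundles with these forms, for some sublattice
$\Lambda_1\subseteq\Lambda$ of finite index. Applying suitable operators $T_u$, we
may assume $s(0)t(0)\ne0$. By Theorem \ref{thm:mu}, the pair $f=s\circ\iota$,
$g=t\circ\iota$ is a solution.

It remains to see that $g$ is not elementary. The function
$|t(u)|\exp(-\frac\pi2H_g(u,u))$ is continuous on the compact torus $U/\Lambda_1$,
and nonzero at the origin. So there is a relatively dense set of $z\in V$ on which
\[
\log|g(z)|\ge\tfrac\pi2H_g(\iota z,\iota z)-O(1).
\]
Suppose $g$ were a quasi-polynomial times $e^Q$. Then
$\log|g(z)|\le\re Q(z)+O(1+|z|)$, and hence
$\re Q(z)\ge\frac\pi2H_g(\iota z,\iota z)$ for all $z\in V$. This contradicts
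$Q(iz)=-Q(z)$.
\end{proof}

\begin{rem}
In the first part of the proof, the minimal polynomial of $\mu$, evaluated at $M$,
vanishes on $\iota(V)$. By Zariski density it is zero. So $M$ generates a subfield
of $\End(X)\otimes\QQ$ isomorphic to $\QQ(\mu)$, and $X$ has real multiplication by
this field.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bar1}
I.~Barsotti, \emph{Considerazioni sulle funzioni theta}, Symposia Mathematica III,
Academic Press, 1970, 247--277.

\bibitem{Bar2}
I.~Barsotti, \emph{Le equazioni differenziali delle funzioni theta}, Rend. Accad.
Naz. Sci. XL Mem. Mat. (5) \textbf{7} (1983), 227--276.

\bibitem{BL}
C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, second edition,
Grundlehren Math. Wiss. 302, Springer, 2004.

\bibitem{Bonk1}
M.~Bonk, \emph{The addition theorem of Weierstrass's sigma function}, Math. Ann.
\textbf{298} (1994), 591--610.

\bibitem{Bonk2}
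M.~Bonk, \emph{The characterization of theta functions by functional equations},
Abh. Math. Sem. Univ. Hamburg \textbf{65} (1995), 29--55.

\bibitem{Bonk3}
M.~Bonk, \emph{The addition formula for theta functions}, Aequationes Math.
\textbf{53} (1997), 54--72.

\bibitem{BLe}
V.~M. Buchstaber and D.~V. Leikin, \emph{Trilinear functional equations}, Russian
Math. Surveys \textbf{60} (2005), 341--343.

\bibitem{Byk}
V.~A. Bykovskii, \emph{Hyperquasipolynomials and their applications}, Funct. Anal.
Appl. \textbf{50} (2016), 193--203.

\bibitem{Ill1}
A.~A. Illarionov, \emph{Functional equations and Weierstrass sigma-functions},
Funct. Anal. Appl. \textbf{50} (2016), 281--290.

\bibitem{Ill2}
A.~A. Illarionov, \emph{Solution of functional equations related to elliptic
functions}, Proc. Steklov Inst. Math. \textbf{299} (2017), 96--108.

\bibitem{LC}
T.~Levi-Civita, \emph{Sulle funzioni che ammettono una formula d'addizione del
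tipo $f(x+y)=\sum X_i(x)Y_i(y)$}, Rend. Accad. Lincei (5) \textbf{22} (1913),
181--183.

\bibitem{Muk}
S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to
Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem{RR}
R.~Rochberg and L.~A. Rubel, \emph{A functional equation}, Indiana Univ. Math. J.
\textbf{41} (1992), 363--376.

\bibitem{Weil}
A.~Weil, \emph{On algebraic groups of transformations}, Amer. J. Math. \textbf{77}
(1955), 355--391.

\end{thebibliography}

\end{document}
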